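\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}
\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{lemma}[definition]{Lemma:}
{\theorembodyfont{\rmfamily}
  \newtheorem{remark}[definition]{Remark:}
  \newtheorem{example}[definition]{Example:}
}
\newenvironment{proof}{{\bf Proof:}}{\qquad\hspace*{\fill}$\Box$}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\DC}{\mathcal{D}}
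\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Boundedness of central periodic points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ayala and Da Silva proved that the central periodic points of a linear system on a connected Lie group form a bounded set exactly when the central subgroup is compact. We give a short proof of their theorem that uses no coordinates. Trajectories are replaced by pseudo-orbits of the drift, for which the required bound passes to group extensions. This leaves only compact groups and hyperbolic linear maps to be considered.
\end{abstract}

\textbf{Key words:} linear systems, central subgroup, pseudo-orbits, control sets

\textbf{2020 Mathematics Subject Classification: 93B05, 93C05, 22E15}

\section{Introduction}

A linear system on a connected Lie group $G$ is a flow of automorphisms perturbed by controlled invariant vector fields. For $G=\R^n$ one recovers the equation $\dot x=Ax+Bu$, and by a theorem of Jouan \cite{J} these systems and their quotients serve as models for a large class of control-affine systems. Much of their behavior is governed by the central subgroup $G^0$, which corresponds to the purely imaginary eigenvalues of the drift.

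Ayala and Da Silva \cite{AD} call a point central periodic if some trajectory passes through it on the way from $G^0$ back to $G^0$. Their main result \cite[Theorem 4.1]{AD} says that these points form a bounded set if and only if $G^0$ is compact. Conditions for a control set to be bounded had been studied earlier in \cite{DAZ}. Compactness of $G^0$ has since been related to bounded orbits \cite{AD2}, to chain control sets \cite{D2}, and to control sets whose interior need not contain the identity \cite{D3}.

The proof in \cite{AD} decomposes $G$ into stable, unstable and central factors, places the first two in the nilradical, and passes to a quotient that is a semi-direct product. It then puts the system in triangular form by means of the Baker--Campbell--Hausdorff formula and estimates the coordinates one after another. The only other proof of such a bound that we know for general $G$, the one for chain control sets in \cite{D2}, follows the same route and also needs the group product in coordinates.

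The proof given here needs none of these constructions. We enlarge the class of objects to be bounded, from trajectories to all bounded sequences that follow the drift up to errors in a fixed compact set. When a trajectory is split along a normal subgroup $A$, its $A$-component need not be a trajectory of a linear system. The larger class, however, is stable under this splitting, by a one-line computation (Lemma \ref{extension}). The theorem then follows by induction on $\dim G$, and the only estimate in the induction concerns a linear map.

Several ingredients come from earlier work. The linear estimate (Lemma \ref{linear}) is the classical one going back to Perron, and the idea of applying it layer by layer is that of \cite[Lemma 3.4]{AD}. Induction on the dimension through quotients is used for nilpotent groups in \cite[Section 3.1]{DAZ} and in \cite{AD2}. The closedness of $G^0$ and the semisimple case of our induction are known, see \cite[Proposition 2.9]{D1} and \cite[Proposition 3.3]{DAZ}; we include proofs of both. Pseudo-orbits come from the shadowing theory of Anosov and Bowen. They are used with large errors in \cite[Section 5.2.2]{FM}, and with small errors for endomorphisms of groups and their quotients in \cite{AJW, P}. Our contribution is the reduction of the theorem to Lemma \ref{extension}.

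Section 2 fixes the setting and shows that a trajectory sampled at integer times is a pseudo-orbit. Section 3 contains the bound on pseudo-orbits. In Section 4 we deduce the theorem, and we close with an application to control sets and two examples.

\subsection*{Notations}

Throughout, $G$ is a connected Lie group with identity $e$, and $\fg$ is its Lie algebra of left-invariant vector fields. A subset or a sequence is {\it bounded} if it lies in a compact set, and $\cl$ denotes closure. Besides the basic correspondence between Lie groups and Lie algebras, we use three textbook facts (see \cite[Chapter I]{K} for the first two).
\begin{itemize}
\item Every derivation of a semisimple Lie algebra is inner.
\item A connected abelian Lie group is isomorphic to some $\T^p\times\R^q$, where $\T=\R/\Z$.
\item A left-invariant Riemannian metric on $G$ is complete, so its closed balls are compact.
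\end{itemize}

\section{Preliminaries}

We recall the definitions from \cite{AD} and prove two elementary lemmas, one for each implication of the theorem.

\subsection{The central subgroup}

A vector field $\XC$ on $G$ is {\it linear} if its flow $\{\varphi_t\}_{t\in\R}$ is a one-parameter group of automorphisms of $G$. (The definition by brackets in \cite{AD} is equivalent to this one, by \cite[Theorem 1]{J}.) Then $(d\varphi_t)_e=\rme^{t\DC}$ for a derivation $\DC$ of $\fg$, and
\begin{equation}\label{exp}
\varphi_t(\exp Y)=\exp(\rme^{t\DC}Y),\qquad t\in\R,\ Y\in\fg.
\end{equation}
The real generalized eigenspaces of $\DC$ for the eigenvalues with zero real part add up to a subalgebra $\fg^0$. The {\it central subgroup} $G^0$ is the connected Lie subgroup with Lie algebra $\fg^0$. It is generated by $\exp\fg^0$, so it is $\varphi$-invariant by (\ref{exp}).

\begin{lemma}\label{closed}
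The subgroup $G^0$ is closed.
\end{lemma}

\begin{proof}
Consider the smooth map
$$f:G\rightarrow\fg,\qquad f(g)=\frac{d}{dt}\Big|_{t=0}g^{-1}\varphi_t(g).$$
The differential of $g\mapsto g^{-1}\varphi_t(g)$ at $e$ is $\rme^{t\DC}-I$, so $(df)_e=\DC$. If $g$ is a product of elements of $\exp\fg^0$, then by (\ref{exp}) the curve $g^{-1}\varphi_t(g)$ is smooth in the Lie group $G^0$. Hence $f(G^0)\subset\fg^0$. By continuity, $f$ also maps the connected Lie subgroup $H=\cl(G^0)$ into $\fg^0$, and so its Lie algebra satisfies $\DC\fh\subset\fg^0$. Since $\DC$ is invertible on $\fg/\fg^0$, we get $\fh\subset\fg^0$, that is, $H=G^0$.
\end{proof}

\subsection{Linear systems}

Fix $Y^1,\ldots,Y^m\in\fg$ and a compact convex neighborhood $\Omega$ of $0\in\R^m$, and write $Y_v=\sum_jv_jY^j$ for $v\in\Omega$. The {\it linear system} with drift $\XC$ is
\begin{equation}
\dot\gamma(t)=\XC(\gamma(t))+Y_{u(t)}(\gamma(t)),\tag{$\Sigma_G$}
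\end{equation}
where the control $u:\R\rightarrow\Omega$ is piecewise constant. Its solutions are called {\it trajectories}.

\begin{definition}
For a nonempty set $F\subset G$, let $\Per(F;\Sigma_G)$ be the set of all points $\gamma(0)$, where $\gamma:[-\tau_1,\tau_2]\rightarrow G$ is a trajectory with $\tau_1,\tau_2>0$ and both endpoints in $F$. The elements of $\Per(\Sigma_G):=\Per(G^0;\Sigma_G)$ are the central periodic points.
\end{definition}

This is \cite[Definition 2.3]{AD}, with the arc from $F$ and the arc back to $F$ joined into one curve.

\begin{lemma}\label{sample}
There is a compact set $K\subset G$ containing $e$ such that every trajectory $\gamma:\R\rightarrow G$ satisfies $\gamma(n+1)\in\varphi_1(\gamma(n))K$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
The curve $\beta(s)=\varphi_{1-s}(\gamma(n+s))$, $s\in[0,1]$, joins $\varphi_1(\gamma(n))$ to $\gamma(n+1)$. The automorphism $\varphi_t$ preserves $\XC$ and takes each $Y\in\fg$ to $\rme^{t\DC}Y$. So the drift cancels when we differentiate, and
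$$\dot\beta(s)=\bigl(\rme^{(1-s)\DC}Y_{u(n+s)}\bigr)(\beta(s)).$$
In a fixed left-invariant Riemannian metric, $\beta$ therefore has length at most $r=\max\{|\rme^{t\DC}Y_v|:t\in[0,1],\,v\in\Omega\}$. Take for $K$ the closed ball of radius $r$ around $e$.
\end{proof}

\section{Bounded pseudo-orbits}

The controls play no role in this section, which concerns only a flow of automorphisms $\varphi$.

\begin{definition}
Let $K\subset G$ be compact. A $K$-pseudo-orbit is a sequence $(g_n)_{n\in\Z}$ in $G$ such that
$$g_{n+1}\in\varphi_1(g_n)K\qquad\mbox{for all }n\in\Z.$$
Let $B_G(K)$ be the set of all terms of all bounded $K$-pseudo-orbits. We say that $\varphi$ is confining on $G$ if $B_G(K)$ is bounded for every compact $K$.
\end{definition}

On a compact group every flow of automorphisms is confining. The other basic case is that of a hyperbolic linear flow.

\begin{lemma}\label{linear}
Let $\DC$ be a linear operator on a finite-dimensional real vector space $V$, with no eigenvalue on the imaginary axis. Then the flow $\rme^{t\DC}$ is confining on $(V,+)$.
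\end{lemma}

\begin{proof}
Put $L=\rme^{\DC}$. There is an $L$-invariant splitting $V=V^-\oplus V^+$ such that $L|_{V^-}$ and $L^{-1}|_{V^+}$ have spectral radius less than $1$. Choose a norm on $V$ for which both have operator norm at most some $\lambda<1$. Given a compact set $K$, let $M$ bound the components $|k^{\pm}|$ of all $k\in K$. A $K$-pseudo-orbit satisfies $x_{n+1}=Lx_n+k_n$ with $k_n\in K$, that is,
$$x^-_{n+1}=Lx^-_n+k^-_n\qquad\mbox{and}\qquad x_n^+=L^{-1}(x^+_{n+1}-k_n^+).$$
If it is bounded, the numbers $s^{\pm}=\sup_n|x_n^{\pm}|$ are finite and satisfy $s^{\pm}\leq\lambda s^{\pm}+M$. Hence $|x_n|\leq 2M/(1-\lambda)$ for all $n$.
\end{proof}

\bigskip

The following lemma is the key step. The extension in it need not be central, and need not split.

\begin{lemma}\label{extension}
Let $A$ be a closed, connected, normal, $\varphi$-invariant subgroup of $G$. If the induced flows on $A$ and on $G/A$ are confining, then $\varphi$ is confining on $G$.
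\end{lemma}

\begin{proof}
Let $K\subset G$ be compact. The projection $\pi:G\rightarrow G/A$ maps $B_G(K)$ into the bounded set $B_{G/A}(\pi(K))$. Since $\pi$ is open and $G$ is locally compact, the latter set lies in $\pi(C)$ for some compact $C\subset G$. Thus $B_G(K)\subset AC$. Define the compact set
$$K'=A\cap\varphi_1(C)KC^{-1}.$$
Given a bounded $K$-pseudo-orbit $(g_n)$, write $g_n=a_nc_n$ with $a_n\in A$ and $c_n\in C$. From $a_{n+1}c_{n+1}\in\varphi_1(a_n)\varphi_1(c_n)K$ we get
$$\varphi_1(a_n)^{-1}a_{n+1}\in A\cap\varphi_1(c_n)Kc_{n+1}^{-1}\subset K'.$$
So $(a_n)$ is a $K'$-pseudo-orbit in $A$. It is bounded in $A$, because $a_n=g_nc_n^{-1}$ and $A$ is closed. Therefore $B_G(K)$ is contained in the bounded set $B_A(K')\,C$.
\end{proof}

\begin{proposition}\label{confining}
If $G^0$ is compact, then $\varphi$ is confining on $G$.
\end{proposition}

\begin{proof}
We use induction on $\dim G$, the case of dimension zero being trivial.

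Suppose that $\fg$ is semisimple. Then $\DC=\ad(X)$ for some $X\in\fg$, and $X\in\fg^0$ because $\DC X=0$. Hence $\rme^{t\DC}=\Ad(\exp tX)$ stays in the compact set $\Ad(G^0)$ for all $t\in\R$, so every eigenvalue of $\DC$ has zero real part. Thus $G=G^0$ is compact, and we are done.

Otherwise, let $\fb$ be the last nonzero term of the derived series of the solvable radical of $\fg$. It is abelian and invariant under all automorphisms of $\fg$. So $\cl(\exp\fb)$ is a nontrivial connected abelian Lie subgroup, invariant under all automorphisms of $G$. Write it as $\T^p\times\R^q$. If $p>0$, let $A$ be its largest compact subgroup $\T^p$, and if $p=0$, let $A=\R^q$. In both cases $A$ is closed, connected, of positive dimension, and invariant under all automorphisms of $G$. In particular it is normal and $\varphi$-invariant. It remains to check the two hypotheses of Lemma \ref{extension}.

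{\it The flow on $A$ is confining.} This is clear if $A$ is a torus. If $A=\R^q$ has Lie algebra $\fa$, then $\exp:\fa\rightarrow A$ is an isomorphism of Lie groups that carries $\rme^{t\DC}$ to $\varphi_t$. It maps the vector subspace $\fa\cap\fg^0$ into the compact set $A\cap G^0$, so this subspace is zero. Hence $\DC|_{\fa}$ has no eigenvalue on the imaginary axis, and Lemma \ref{linear} applies.

{\it The flow on $G/A$ is confining.} Its derivation is the one induced by $\DC$ on the quotient Lie algebra, whose generalized eigenspaces are the images of those of $\DC$. The central subgroup of $G/A$ is therefore the image of $G^0$, which is compact. As $\dim G/A<\dim G$, the inductive hypothesis applies.
\end{proof}

\section{The main result}

We can now prove the theorem of Ayala and Da Silva \cite[Theorem 4.1]{AD}.

\begin{theorem}\label{main}
For a linear system $\Sigma_G$ on a connected Lie group $G$, the set $\Per(\Sigma_G)$ is bounded if and only if $G^0$ is compact.
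\end{theorem}

\begin{proof}
With the zero control, a trajectory through a point of $G^0$ stays in $G^0$ for all time. Hence $G^0\subset\Per(\Sigma_G)$. If $\Per(\Sigma_G)$ is bounded, then $G^0$ is compact by Lemma \ref{closed}.

Conversely, let $G^0$ be compact and let $K$ be as in Lemma \ref{sample}. Given $g\in\Per(\Sigma_G)$, choose a trajectory $\gamma:[-\tau_1,\tau_2]\rightarrow G$ with $\gamma(0)=g$ and endpoints in $G^0$. Extend it to $\R$ by using the zero control outside $[-\tau_1,\tau_2]$. The extension stays in the compact set $G^0\cup\gamma([-\tau_1,\tau_2])$, so $(\gamma(n))_{n\in\Z}$ is a bounded $K$-pseudo-orbit through $g$. Therefore
$$\Per(\Sigma_G)\subset B_G(K),$$
and the right-hand side is bounded by Proposition \ref{confining}.
\end{proof}

\begin{remark}
Of the control range we used only that it is compact and contains $0$. The proof is also unchanged for measurable controls.
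\end{remark}

\subsection{Control sets}

Since a pseudo-orbit may make large jumps, the endpoints of the trajectories can be taken in any bounded set. This gives a direct bound on control sets, with no assumption on their interior (compare \cite[Theorem 4.3]{AD} and \cite{D2}). We need only one of the defining properties of a control set $\CC$: for each $x\in\CC$ one has $\CC\subset\cl(\OC^+(x))$, where $\OC^+(x)$ is the set of points reachable from $x$.

\begin{proposition}
If $G^0$ is compact, then $\Per(F;\Sigma_G)$ is bounded for every nonempty bounded set $F\subset G$, and every control set of $\Sigma_G$ is bounded.
\end{proposition}

\begin{proof}
Let $K$ be as in Lemma \ref{sample}, and consider the compact sets
$$E=\bigcup_{|t|\leq1}\varphi_t(\cl F)\qquad\mbox{and}\qquad K_F=K\cup E\cup\varphi_1(E)^{-1}.$$
Let $\gamma:[-\tau_1,\tau_2]\rightarrow G$ be a trajectory with endpoints in $F$, and extend it to $\R$ by the zero control. For $p=\lceil\tau_1\rceil$ and $q=\lceil\tau_2\rceil$ we have $\gamma(-p),\gamma(q)\in E$. Put $g_n=\gamma(n)$ for $-p\leq n\leq q$, and $g_n=e$ for all other $n$. This is a bounded $K_F$-pseudo-orbit through $\gamma(0)$. Hence $\Per(F;\Sigma_G)\subset B_G(K_F)$, which is bounded by Proposition \ref{confining}.

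Now let $\CC$ be a control set. Fix $x\in\CC$ and a compact neighborhood $F$ of $x$, and let $y\in\CC\setminus F$. Some control steers $y$ into the interior of $F$, and by continuity it does the same for every point of a neighborhood $W\subset G\setminus F$ of $y$. So $W\cap\OC^+(x)\subset\Per(F;\Sigma_G)$. Since $y\in\cl(\OC^+(x))$, it follows that $\CC$ lies in the compact set $F\cup\cl(\Per(F;\Sigma_G))$.
\end{proof}

\subsection{Examples}

Two examples show which subgroups the induction selects.

\begin{example}
Let $\mathbb{H}$ be the simply connected Heisenberg group, with $[e_1,e_2]=e_3$, and let $\DC=\mathrm{diag}(a,b,a+b)$ with $ab\neq0$. If $a+b\neq0$, then $G^0$ is trivial. The subgroup $A$ is the center $\R$, the quotient is $\R^2$, and Lemma \ref{linear} applies to both.

If $a+b=0$, then $G^0$ is the center, and $\Per(\Sigma_{\mathbb{H}})$ is unbounded. In this case the flow descends to the group $\mathbb{H}/\Z$ considered in \cite[Section 4.2]{AD}. There $A=G^0$ is a circle, the quotient is again $\R^2$, and the central periodic points form a bounded set.
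\end{example}

\begin{example}
Let $G=\R^3\rtimes\mathrm{SO}(3)$ and $\varphi_t(v,R)=(\rme^{at}v,R)$ with $a\neq0$, so that $G^0=\mathrm{SO}(3)$. Here $A=\R^3$ is normal but not central, and the induction ends at the compact semisimple quotient $\mathrm{SO}(3)$. Every linear system with this drift has a bounded set of central periodic points.
\end{example}

\end{document}
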